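\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\ix}{\mathcal{X}}
\newcommand{\iy}{\mathcal{Y}}
\newcommand{\bx}{\mathbf{X}}
\newcommand{\by}{\mathbf{Y}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Strong regular embeddings by elementary means]
{Strong regular embeddings and hypertoric Chow groups by elementary means}
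\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Edidin's characterization of strong regular
embeddings of tame Deligne-Mumford stacks. We also prove his theorem on
the integral Chow groups of hypertoric stacks and varieties, using neither
Bia{\l}ynicki-Birula decompositions nor higher Chow groups.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that a finite group $G$ acts on a Noetherian ring $A$ in which
$|G|$ is invertible, and that $I$ is a $G$-stable ideal generated by a
regular sequence. The ideal $I^G$ of $A^G$ need not be generated by a
regular sequence, and it need not generate $I$. The main theorem of
\cite{Edi}, stated below as Theorem \ref{thm.main}, says in the language
of stacks that these two properties hold together, locally, exactly when
the stabilizers act trivially on the fibers of the normal bundle.

Edidin's proof has two stages. He first trivializes the normal bundle
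equivariantly near a fixed point, by decomposing it according to the
irreducible representations of $G$. He then lifts a basis to $I$ and
applies the Reynolds operator. A second proof is contained in Rydh's much
more general work on Luna's fundamental lemma
\cite[\S 1 and Proposition 5.1]{Ryd}; compare \cite[Theorem 10.3]{Alp}.
Rydh passes to a henselian base, lifts sections of $I$ from the residual
gerbe using the theory of good moduli spaces, and applies Nakayama's lemma.
He descends regularity in a separate step.

The proof given here consists of two sums over $G$. The first is applied to
elements of $I$ which form a basis at a single geometric point, and it
produces invariant equations. The second is applied to the coefficients of
a linear combination of these equations. It shows at the same time that
they cut out the coarse space and that they remain a regular sequence
there. No decomposition of equivariant bundles, comparison of codimensions,
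residual gerbe or cohomological lifting is needed, and the local triviality
of the normal bundle is a consequence rather than a step. We take the idea
of averaging lifts from Edidin, and Nakayama's lemma is applied directly to
the ideal as in Rydh's argument. What we add is that these two devices
suffice by themselves.

\subsection{Application to hypertoric stacks}
The principal application in \cite{Edi} is that a hypertoric stack or
variety has the same integral Chow groups as the Lawrence toric stack or
variety containing it. The proof there follows the treatment of cohomology
by Hausel and Sturmfels \cite{HS}. It compares the cores and the
Bia{\l}ynicki-Birula decompositions of the two varieties, trivializes the
moment map on the pieces by a transversality argument and an induction, and
ends with the localization theorem for higher Chow groups.

In Section \ref{sec.hyper} we define the strata directly, by the point of a
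polyhedron nearest to the origin. The moment map is trivial on them because
a local minimum of a convex function is a global minimum. Higher Chow
groups are replaced by the commutativity of Gysin maps. The same argument
proves the conjecture that closes \cite{Edi}. We do not revisit the results
of that paper on local sections, cotangent bundles or orbifold products.

\subsection{Conventions and notation}
Results of \cite{Edi} are numbered as in the arXiv version.

\subsubsection{Stacks}
Stacks are Deligne-Mumford, of finite presentation over a Noetherian scheme,
and have finite inertia. Such a stack $\ix$ has a coarse space
$\pi\colon\ix\to X$, where $X$ is a Noetherian algebraic space. The map
$\pi$ is a homeomorphism and its formation commutes with flat base change
\cite{KM}. The coarse space of $[\Spec A/G]$ is $\Spec A^G$. The stack is
\emph{tame} if, for each geometric point $y\colon\Spec k\to\ix$, the order
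of $G_y=\Aut(y)$ is nonzero in $k$. We take embeddings to be closed; the
locally closed case follows on replacing $\ix$ by an open substack.

A \emph{chart at $y$} is a strongly \'etale morphism $[U/G_y]\to\ix$, with
$U=\Spec A$ affine, together with a lift $u\in U(k)$ of $y$. Here
\emph{strongly \'etale} means that $U/G_y\to X$ is \'etale and
$[U/G_y]=\ix\times_X(U/G_y)$. Such a morphism preserves automorphism
groups, so $G_y$ fixes $u$. Inverting an invariant function which is
nonzero at $u$ gives another chart. Charts exist by the local structure
theorem \cite[Lemma 2.2.3 and its proof]{AV}. This input is also used in
\cite{Edi}, and it cannot be avoided, since for $\iy=\ix$ condition (iv)
below asserts just that charts exist.

\subsubsection{Regular sequences}\label{sss.regular}
If a proper ideal of a Noetherian local ring is generated by a regular
sequence of length $r$, then any $r$ generators of it form a regular
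sequence \cite[Corollary 17.7]{Eis}.

\section{Definitions and statement of the main theorem}
\begin{definition}[{\cite[Definition 2.1]{Edi}}]
A regular embedding of stacks $\iota\colon\iy\to\ix$ is \emph{strong} if
the map of coarse spaces $Y\to X$ is a regular embedding and
$\iy=\ix\times_XY$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.2]{Edi}}]\label{thm.main}
For a regular embedding $\iota\colon\iy\to\ix$ of tame stacks with normal
bundle $N_\iota$, conditions {\rm(i)--(v)} are equivalent.
\begin{enumerate}
\item[(i)] The embedding $\iota$ is strong.
\item[(ii)] The bundle $N_\iota$ is trivial on the members of some
stratification of $\iy$ into locally closed substacks.
\item[(iii)] At each geometric point $y$ of $\iy$, the group $G_y$ acts
trivially on the fiber of $N_\iota$.
\item[(iv)] At each geometric point $y$ of $\iy$, the stack $\ix$ has a
chart such that $N_\iota$ is trivial on $\iy\times_\ix[U/G_y]$.
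\item[(v)] At each geometric point $y$ of $\iy$, the stack $\ix$ has a
chart such that the ideal of $\iy\times_\ix U$ in $\mathcal O(U)$ is
generated by a regular sequence of $G_y$-invariant functions.
\end{enumerate}
When $Y$ is a scheme they are also equivalent to:
\begin{enumerate}
\item[(ii$'$)] The bundle $N_\iota$ is trivial on the members of a Zariski
open cover of $\iy$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm.main}}
Given a chart at $y$, write $G=G_y$ and let $I\subset A$ be the ideal of
$\iy\times_\ix U$. The substance of the theorem is in the first two
implications.

\medskip\noindent\textbf{(iii) $\Rightarrow$ (v).}
Take any chart at $y$, and let $\mathfrak p$ be the kernel of
$u\colon A\to k$. The vector space $I\otimes_Ak$ is dual to the fiber of
$N_\iota$, so $G$ acts trivially on it. Choose $x_1,\dots,x_r\in I$ whose
images form a basis, and put
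\[
f_j=\sum_{g\in G}gx_j .
\]
Then $f_j$ is invariant and has the same image as $|G|x_j$, so the images
of the $f_j$ also form a basis. By Nakayama's lemma the $f_j$ generate
$I_{\mathfrak p}$ minimally, and by \S\ref{sss.regular} they are a regular
sequence in $A_{\mathfrak p}$. Both statements express the vanishing at
$\mathfrak p$ of finitely many finitely generated modules, so they hold
after inverting a single $a\notin\mathfrak p$. Inverting the invariant
function $\prod_g ga$ gives the required chart.

\medskip\noindent\textbf{(v) $\Rightarrow$ (i).}
Condition (i) is \'etale local on $X$ and holds trivially outside the closed
set $\pi(\iy)$. So we may replace $\ix$ by a chart as in (v), with invariant
regular sequence $f_1,\dots,f_r$, and we may invert $|G|$. Let
$\rho=|G|^{-1}\sum_g g$. For $0\le j\le r$ the natural map
\begin{equation}\label{eq.key}
A^G/(f_1,\dots,f_j)A^G\longrightarrow\bigl(A/(f_1,\dots,f_j)A\bigr)^G
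\end{equation}
is bijective. Indeed, if the class of $a$ is invariant then it is the class
of $\rho(a)$, and if $\sum a_lf_l$ is invariant then it equals
$\sum\rho(a_l)f_l$.

For $j<r$, multiplication by $f_{j+1}$ is injective on the right side of
\eqref{eq.key}, hence on the left side. Thus $f_1,\dots,f_r$ is a regular
sequence in $A^G$. For $j=r$, the bijection says that this sequence cuts
out $Y=\Spec(A/I)^G$ in $X=\Spec A^G$. The same sequence cuts out $\iy$ in
$\ix$, so $\iy=\ix\times_XY$.

\medskip\noindent\textbf{(i) $\Rightarrow$ (ii), (ii$'$).}
The ideal of $Y$ generates the ideal of $\iy$, so $N_\iota^\vee$ is a
quotient of the pullback of a coherent sheaf on $Y$. Over an affine locally
closed subscheme of $Y$ it is therefore generated by global sections. A
vector bundle generated by global sections is Zariski locally trivial:
at any point some of the sections form a basis, and they remain a basis on
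an open substack. This proves (ii$'$) when $Y$ is a scheme.

In general $Y$ has a finite stratification by affine schemes, since a
Noetherian algebraic space has a dense open subscheme \cite[II.6.7]{Knu}.
Over each stratum, refine a finite trivializing open cover to a
stratification. This proves (ii).

\medskip\noindent\textbf{(v) $\Rightarrow$ (iv).}
The classes of the $f_j$ are an invariant basis of $I/I^2$.

\medskip\noindent\textbf{(ii), (ii$'$) or (iv) $\Rightarrow$ (iii).}
In each case $BG_y\to\iy$ factors through a stack on which $N_\iota$ is
trivial. \qed

\begin{example}
The descent of regularity really uses \eqref{eq.key}, and does not follow
from the inclusion $A^G\subset A$ alone. Let $G=\ZZ/4$ permute the
variables of $A=k[x_1,\dots,x_4]$ cyclically, with $k$ of characteristic
$2$. The elementary symmetric functions are an invariant regular sequence
in $A$ and a homogeneous system of parameters in $A^G$. They are not a
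regular sequence in $A^G$, because that ring is not Cohen-Macaulay
\cite{Ber}.
\end{example}

\section{Application: Chow groups of hypertoric stacks and varieties}
\label{sec.hyper}
In this section $A$ is an integer $d\times n$ matrix of rank $d$, with
columns $a_1,\dots,a_n$. We work over a field $k$ in which the nonzero
maximal minors of $A$ are invertible, for example $\mathbb C$. The torus
$T=\G_m^d$ acts on $\A^{2n}$, the coordinates $x_l$ and $y_l$ having
weights $a_l$ and $-a_l$. The moment map is the invariant morphism
\[
\mu\colon\A^{2n}\to\A^d,\qquad \mu(x,y)=\sum_l x_ly_l\,a_l .
\]
For any scheme $M$ over $\A^d$, let $M_0$ be its fiber over the origin.

Fix a character $\theta\in\ZZ^d$ which is \emph{generic}, that is, not in
the span of fewer than $d$ columns. Let $W\subset\A^{2n}$ be the
$\theta$-semistable locus. It consists of the points where some monomial of
weight $m\theta$, with $m>0$, is nonzero, and it equals the stable locus.
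The \emph{Lawrence toric stack} and the \emph{hypertoric stack} are the tame
stacks $\ix=[W/T]$ and $\iy=[W_0/T]$. Their coarse spaces are the geometric
quotients $\bx=W/T$ and $\by=W_0/T$.

\begin{theorem}[{cf.\ \cite[Theorems 5.2 and 5.4]{Edi}}]\label{thm.hyper}
The inclusion $\iy\to\ix$ is a strong regular embedding of smooth stacks.
The pullbacks
\[
\CH^*(\ix)\to\CH^*(\iy),\qquad \CH_*(\bx)\to\CH_{*-d}(\by)
\]
are isomorphisms, of rings and of groups respectively, with integer
coefficients. The corresponding pullbacks on the $K$-theory of coherent
sheaves are also isomorphisms.
\end{theorem}

The proof uses a stratification of $W$ and a general lemma on cycles.

\begin{proposition}\label{prop.strata}
There are a cover of $W$ by $T$-invariant affine open sets $U_1,\dots,U_s$
and $T$-equivariant isomorphisms $U_j\cong(U_j)_0\times\A^d$ over $\A^d$
which carry the reduced closed subscheme
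$S_j=U_j\smallsetminus(U_1\cup\dots\cup U_{j-1})$ to $(S_j)_0\times\A^d$.
\end{proposition}

\begin{proof}
To a geometric point $p=(x,y)$ attach the rational polyhedron
\[
P(p)=\{\lambda\in\RR^n : A\lambda=\theta,\quad
\lambda_l\le0\text{ if }x_l=0,\quad \lambda_l\ge0\text{ if }y_l=0\}.
\]
A monomial $x^by^c$ of weight $m\theta$ which is nonzero at $p$ gives the
point $(b-c)/m$ of $P(p)$, and every rational point of $P(p)$ arises in this
way. So $p\in W$ exactly when $P(p)$ is nonempty. In that case let $\nu(p)$
be the unique point of $P(p)$ of least Euclidean length.

Only finitely many polyhedra occur, so $\nu$ takes finitely many values.
List them as $\lambda^1,\dots,\lambda^s$ in order of nondecreasing length,
and let $U_j=\{p:\lambda^j\in P(p)\}$. This is the principal open set where
$x_l\neq0$ for $\lambda^j_l>0$ and $y_l\ne0$ for $\lambda^j_l<0$. If
$\nu(p)=\lambda^j$, then $p$ lies in $U_j$ and, by uniqueness of the nearest
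point, in no earlier set. Hence the $U_j$ cover $W$ and
$S_j=\{p:\nu(p)=\lambda^j\}$.

Fix $j$. Since $\theta$ is generic, the columns $a_l$ with
$\lambda^j_l\ne0$ include a basis $(a_l)_{l\in C}$ of $\RR^d$, which is also
a basis of $k^d$. Let $t=\sum_{l\in C}t_la_l\in\A^d$ act on $U_j$ by
\[
y_l\mapsto y_l+t_l/x_l\ \ (l\in C,\ \lambda^j_l>0),\qquad
x_l\mapsto x_l+t_l/y_l\ \ (l\in C,\ \lambda^j_l<0),
\]
leaving the other coordinates fixed. This action of the additive group
commutes with $T$ and satisfies $\mu(t\cdot p)=\mu(p)+t$. Thus
$(q,t)\mapsto t\cdot q$ is an isomorphism $(U_j)_0\times\A^d\to U_j$, with
inverse $p\mapsto((-\mu(p))\cdot p,\mu(p))$.

It remains to see that the action preserves $S_j$. Passing from $P(p)$ to
$P(t\cdot p)$ can add or remove only inequalities which are strict at
$\lambda^j$. So the two polyhedra agree near $\lambda^j$. A local minimum of
length on a convex set is a global minimum, so $\nu(p)=\lambda^j$ implies
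$\nu(t\cdot p)=\lambda^j$.
\end{proof}

\begin{remark}
Stratification by nearest points is an idea of Kirwan and Ness
\cite{Kir,Nes}. Solving the moment map equations for $d$ of the coordinates
is as in \cite[Proposition 5.5]{Edi}. The point of combining the two is that
the coordinates solved for never enter the conditions defining the stratum.
\end{remark}

Call a scheme $M$ of finite type over $\A^d$ \emph{piecewise trivial} if it
has open subsets $\emptyset=M^0\subset\dots\subset M^s=M$ such that each
$(M^j\smallsetminus M^{j-1})_{\rm red}$ is isomorphic over $\A^d$ to a
product $F_j\times\A^d$. The inclusion $o$ of the origin defines refined
Gysin maps $o^!\colon\CH_{m+d}(M)\to\CH_m(M_0)$. Refined Gysin maps commute
with proper pushforward, with flat pullback and with each other, and $o^!$
is the usual pullback when $M_0\subset M$ is a regular embedding of
codimension $d$ \cite[Theorems 6.2 and 6.4]{Ful}.

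\begin{lemma}\label{lem.gysin}
If $M$ is piecewise trivial, then $o^!\colon\CH_{m+d}(M)\to\CH_m(M_0)$ is
bijective for all $m$.
\end{lemma}

\begin{proof}
We may assume that $M$ is reduced. Let $U=M^1\cong U_0\times\A^d$ and
$Z=M\smallsetminus U$. The diagram
\[
\begin{CD}
\CH_{m+d}(Z)@>>>\CH_{m+d}(M)@>>>\CH_{m+d}(U)@>>>0\\
@VV{o^!}V @VV{o^!}V @VV{o^!}V\\
\CH_m(Z_0)@>>>\CH_m(M_0)@>>>\CH_m(U_0)@>>>0
\end{CD}
\]
commutes and has exact rows \cite[Proposition 1.8]{Ful}. The left vertical
map is bijective by induction on $s$. The right one is bijective because it
is left inverse to flat pullback, which is surjective
\cite[Proposition 1.9]{Ful}. So the middle one is surjective. For
injectivity it suffices to show that a class on $Z_0$ which vanishes on
$M_0$ is the image of a class on $Z$ which vanishes on $M$.

Let $\beta$ be an $m$-cycle on $Z_0$ rationally equivalent to zero on $M_0$.
Then $\beta=\Gamma(0)-\Gamma(\infty)$ for an $(m+1)$-cycle $\Gamma$ on
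$M_0\times\Pro^1$ whose components dominate $\Pro^1$
\cite[Proposition 1.6]{Ful}. Let $\Gamma'$ be the closure in
$M\times\Pro^1$ of the cycle $(\Gamma|_{U_0\times\Pro^1})\times\A^d$, and
put $\delta=\Gamma'(0)-\Gamma'(\infty)$. The restriction of $\delta$ to $U$
is $(\beta|_{U_0})\times\A^d=0$. So $\delta$ is a cycle on $Z$, rationally
equivalent to zero on $M$. We claim that $o^!\delta=\beta$ in $\CH_m(Z_0)$.

Let $B=|\Gamma'|\cup(Z\times\Pro^1)$, so that
$B_0=|\Gamma|\cup(Z_0\times\Pro^1)$ as a set. The classes $o^!\Gamma'$ and
$\Gamma$ in $\CH_{m+1}(B_0)$ agree outside $Z_0\times\Pro^1$. Hence
$o^!\Gamma'=\Gamma+\epsilon$ for a class $\epsilon$ on $Z_0\times\Pro^1$.
Apply the Gysin maps of the points $0$ and $\infty$ of $\Pro^1$ and
subtract. These maps commute with $o^!$ and agree on $\epsilon$, so
\[
o^!\delta=\beta\quad\text{in }\CH_m(Z_0\cup F),
\]
where $F\subset M_0$ is the union of the fibers of $|\Gamma|$ over $0$ and
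$\infty$. Since $\dim F\le m$, every subvariety of $Z_0\cup F$ of dimension
$m+1$ lies in $Z_0$. The equality therefore holds in $\CH_m(Z_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.hyper}]
By Proposition \ref{prop.strata}, $\mu$ is smooth on $W$. So $\iy\to\ix$ is a
regular embedding of smooth stacks with trivial normal bundle, and it is
strong by Theorem \ref{thm.main}.

Taking $T$-invariants in the proposition gives
\begin{equation}\label{eq.product}
U_j/T\cong((U_j)_0/T)\times\A^d,\qquad S_j/T\cong((S_j)_0/T)\times\A^d .
\end{equation}
Thus $\bx$ is flat and piecewise trivial over $\A^d$, with $\bx_0=\by$, and
Lemma \ref{lem.gysin} applies to it.

In a given codimension, the Chow groups of $\ix$ and $\iy$ are those of the
smooth schemes $M=(W\times E)/T$ and $M_0=(W_0\times E)/T$, where
$E=(\A^N\smallsetminus\{0\})^d$ and $N$ is large \cite{EG}. The strata
$(S_j\times E)/T$ show that $M$ is piecewise trivial, so the lemma applies
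again. Pullback between smooth schemes respects products.

For $K$-theory, put $W^j=U_1\cup\dots\cup U_j$. The closed subscheme $S_j$
of $W^j$ has complement $W^{j-1}$, and all three are flat over $\A^d$.
Derived restriction to the fiber over the origin therefore maps the
localization sequence of this triple to that of its fiber. On $S_j$ it is an
isomorphism by homotopy invariance, so it is one on every $W^j$ by induction
and the five lemma. This argument applies both to $T$-equivariant coherent
sheaves and, by \eqref{eq.product}, to coherent sheaves on the quotients.
Localization and homotopy invariance in these two settings are proved in
\cite{Tho} and \cite[\S7]{Qui}.
\end{proof}

We end with the statement conjectured in \cite[Conjecture 5.8]{Edi}.

\begin{corollary}
Let $\BR$ be a resolution of singularities functor which commutes with smooth
morphisms, as exists in characteristic zero \cite[Chapter 3]{Kol}. Put
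$\tilde\bx=\BR(\bx)$ and $\tilde\by=\by\times_\bx\tilde\bx$. Then
$\tilde\by$ is smooth and the pullback
$\CH^*(\tilde\bx)\to\CH^*(\tilde\by)$ is an isomorphism.
\end{corollary}

\begin{proof}
By \eqref{eq.product} and functoriality, the part of $\tilde\bx$ over
$U_j/T$ is $\BR((U_j)_0/T)\times\A^d$. In it, the inverse image of $S_j/T$
is the product of a closed subscheme with $\A^d$. So $\tilde\bx$ is smooth
and piecewise trivial over $\A^d$, with $\tilde\bx_0=\tilde\by$. Now apply
Lemma \ref{lem.gysin}.
\end{proof}

\end{document}
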